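\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Travelling waves and the periodic ZK equation]
{On travelling waves and the flow of the periodic Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linares, Panthee, Robert and Tzvetkov
that the Zakharov--Kuznetsov flow is not uniformly continuous on bounded
subsets of $H^s(\T^2)$. The proof compares two exact travelling waves. It needs
no well-posedness theory, covers every $s>0$, and can be carried out with
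solutions of mean zero. We also simplify their proof of local well-posedness
for $s>5/3$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the initial value problem (IVP)
\begin{equation}\label{zk}
\begin{cases}
\p_tw+\p_x\Delta w+w\p_xw=0,\qquad (x,y)\in\T^2,\ t\in\R,\\
w(0)=w_0,
\end{cases}
\end{equation}
for a real-valued function $w$, with $\T=\R/2\pi\Z$.

The equation is due to Zakharov and Kuznetsov \cite{ZK}, who proposed it as a
model for ion-acoustic waves in a magnetic field. We call it the ZK equation.
For functions independent of $y$ it is the Korteweg--de Vries (KdV) equation.
On $\R^2$ and on $\R\times\T$ the IVP can be solved by iteration, for instance
in $H^s$ with $s>1/2$ and $s\ge1$ respectively \cite{GH,MP}, and the solution
then depends smoothly on the data.

The study of \eqref{zk} below the range $s>2$ of the classical energy method
was begun by Linares, Panthee, Robert and Tzvetkov \cite{LPRT}. Their first
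result is the following.

\begin{theorem}\label{lwp}
Let $s>5/3$ and $R>0$. There is $T=T(s,R)>0$ such that, whenever
$\|w_0\|_{H^s}\le R$, the IVP \eqref{zk} has exactly one solution
$w\in C([0,T];H^s(\T^2))$ with $w,\p_xw,\p_yw\in L^1_TL^\infty_{xy}$. This
solution depends continuously on $w_0\in H^s$ in the norm of $C([0,T];H^s)$.
\end{theorem}

The range was later enlarged to $s>3/2$ by Schippa \cite{S} and to $s>1$ by
Kinoshita and Schippa \cite{KS}, by means of multilinear estimates in
short-time Bourgain spaces. Our proof of Theorem~\ref{lwp} keeps the
frequency-dependent time intervals of \cite{KT03,LPRT}. We get the dispersive
estimate from $\R^2$ by multiplying by a cutoff, in the manner of
\cite{BGT,ST}, and we apply it directly to differences of smooth solutions. As
in the frequency envelope and nonlinear interpolation arguments of
\cite{IT,ABITZ}, one telescoping series then gives both existence and
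continuity. The periodic kernel estimates, the Kato--Ponce inequality and the
separate Bona--Smith argument of \cite{LPRT} are no longer needed.

Our principal subject is the main theorem of \cite{LPRT}, which says that the
periodic problem is quasi-linear.

\begin{theorem}\label{main}
Let $s>0$. One can find $c,C>0$ and sequences $(u_m)$, $(v_m)$ of smooth global
solutions of the ZK equation on $\T^2$ for which
\begin{gather}
\|u_m(t)\|_{H^s}+\|v_m(t)\|_{H^s}\le C\quad\text{for all $m$ and $t$},
\label{bounded}\\
\lim_{m\to\infty}\|u_m(0)-v_m(0)\|_{H^s}=0,\label{close}\\
\liminf_{m\to\infty}\|u_m(t)-v_m(t)\|_{H^s}\ge ct\quad\text{for all }t\in[0,1].
\label{far}
\end{gather}
In addition, all these solutions may be chosen with mean zero over $\T^2$.
\end{theorem}

Theorem~1.2 of \cite{LPRT} is the first assertion, for $s>5/3$ and solutions on
$[0,1]$. The solutions constructed there happen to have mean zero, which is why
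we include the second assertion. That construction follows Koch and Tzvetkov
\cite{KT05}. An approximate solution with a corrector is compared with a true
solution by energy estimates, and the true solution is controlled through
Theorem~\ref{lwp} and the Strichartz estimates behind it. Approximate solutions
are also used in the recent work \cite{KPSV} on a modified ZK equation.

We use exact travelling waves instead, so there is no lifespan to bound and no
error to propagate. \emph{The whole proof of Theorem~\ref{main} is in
Section~\ref{sec4}, and it uses nothing from Sections~\ref{sec2}
and~\ref{sec3}.} The first assertion needs only a second order ordinary
differential equation. The second needs one contraction.

The ingredients have a long history. Exact waves with nearby speeds were used
to disprove uniform continuity in \cite{BKPSV,KPV}. The proof of the first
assertion rests on the Galilean symmetry, which is a well-known obstruction to
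uniform continuity when the mean is free; see \cite[Section~1]{Tz} and
\cite{Mo,Ar}. For the second assertion we borrow from \cite{LPRT} the resonance
between $\cos 2y$ and the frequencies $(m,\pm1)$, and we make a standard
Lyapunov--Schmidt reduction (compare \cite{J}). Our observation is that this
resonance changes the speed of an exact travelling wave, and that the reduction
is uniform in $m$.

\section{Preliminary linear and energy estimates}\label{sec2}

We write $\|f\|_{H^r}=\|(1-\Delta)^{r/2}f\|_{L^2}$ and $L^p_TX=L^p([0,T];X)$,
and we set
\[
\mathcal L=\p_t+\p_x\Delta,\qquad Z_T=L^1_TW^{1,\infty}(\T^2).
\]
Dispersion enters only through the next lemma, in which no frequency
localization is assumed.

\begin{lemma}\label{linear}
If $0<T\le1$, $N\ge1$ is an integer and $v$ is smooth on $[0,T]\times\T^2$,
then
\[
\|v\|_{L^1_TL^\infty}\lesssim T^{2/3}\Big(N^{2/3}\|v\|_{L^\infty_TL^2}
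+N^{-4/3}\big(\|v\|_{L^\infty_TH^2}+\|\mathcal Lv\|_{L^\infty_TL^2}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $U(t)=e^{-t\p_x\Delta}$ be the unitary group on $L^2(\R^2)$. In the
variables $\xi_\pm=\xi\pm\eta/\sqrt3$ of \cite{GH} one has
$\xi^3+\xi\eta^2=\frac12(\xi_+^3+\xi_-^3)$, so the kernel of $U(t)$ is a
constant times a product of two one-dimensional Airy kernels. The Airy function
is bounded, so each factor is $O(|t|^{-1/3})$, and
$\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-2/3}$. If $I$ is an interval of length
$\delta$, it follows that
\[
\Big\|\int_IU(-t)g(t)\,dt\Big\|_{L^2}^2
=\int_I\!\int_I\big(U(t'-t)g(t),g(t')\big)_{L^2}\,dt\,dt'
\lesssim\delta^{4/3}\|g\|_{L^\infty_IL^1}^2 .
\]
By duality,
\begin{equation}\label{euclid}
\|U(t)f\|_{L^1_IL^\infty(\R^2)}\lesssim\delta^{2/3}\|f\|_{L^2(\R^2)}.
\end{equation}

Regard $v$ as a periodic function on $\R^2$, and fix
$\chi\in C_0^\infty(\R^2)$ equal to $1$ on $[0,2\pi]^2$. Then
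$\mathcal L(\chi v)=\chi\mathcal Lv+[\p_x\Delta,\chi]v$, and the commutator is
a second order differential operator with coefficients in $C_0^\infty$.
Duhamel's formula for $\chi v$ on $I\subset[0,T]$ and \eqref{euclid} give
\[
\|v\|_{L^1_IL^\infty}\lesssim\delta^{2/3}\Big(\|v\|_{L^\infty_TL^2}
+\delta\big(\|v\|_{L^\infty_TH^2}+\|\mathcal Lv\|_{L^\infty_TL^2}\big)\Big),
\]
where all spatial norms are now on $\T^2$. Add these bounds over $N^2$
consecutive intervals of length $\delta=T/N^2$.
\end{proof}

We also recall two standard energy estimates. Only integer orders are needed.

\begin{lemma}\label{energy}
If $s>1$ and $w,\tilde w\in C([0,T];H^s)\cap Z_T$ solve the ZK equation, then
\begin{equation}\label{L2}
\|w-\tilde w\|_{L^\infty_TL^2}\le
\exp\big(\|w\|_{Z_T}+\|\tilde w\|_{Z_T}\big)\|w(0)-\tilde w(0)\|_{L^2}.
\end{equation}
If $w$ is a smooth solution and $k\ge1$ is an integer, then
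\begin{equation}\label{Hk}
\|w\|_{L^\infty_TH^k}\le C_k\exp\big(C_k\|w\|_{Z_T}\big)\|w(0)\|_{H^k}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $d=w-\tilde w$ satisfies
\begin{equation}\label{diff}
\mathcal Ld=-\tfrac12\p_x\big((w+\tilde w)d\big).
\end{equation}
The right side is in $C([0,T];L^2)$ because $H^s$ is an algebra. Hence
$e^{t\p_x\Delta}d$ is $C^1$ with values in $L^2$, and
\[
\frac{d}{dt}\|d\|_{L^2}^2=2(\mathcal Ld,d)_{L^2}
=-\frac12\int\p_x(w+\tilde w)\,d^2 .
\]
Gronwall's lemma gives \eqref{L2}.

For $|\alpha|\le k$, integration by parts gives
\[
\frac{d}{dt}\|\p^\alpha w\|_{L^2}^2=\int\p_xw\,(\p^\alpha w)^2
-2\int\p^\alpha w\,[\p^\alpha,w]\p_xw .
\]
By Leibniz's rule, $[\p^\alpha,w]\p_xw$ is a sum of products
$\p^\beta f\,\p^\gamma g$, where $f,g$ are first derivatives of $w$ and
$|\beta|+|\gamma|\le k-1$. The Gagliardo--Nirenberg--Moser inequality
\cite[Chapter~13, \S3]{Ta} states that
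\[
\|\p^\beta f\,\p^\gamma g\|_{L^2}\lesssim
\|f\|_{L^\infty}\|g\|_{H^{k-1}}+\|g\|_{L^\infty}\|f\|_{H^{k-1}}.
\]
Thus $\frac d{dt}\|\p^\alpha w\|_{L^2}^2\lesssim
\|\nabla w\|_{L^\infty}\|w\|_{H^k}^2$. Summing over $\alpha$ and using
Gronwall's lemma, we get \eqref{Hk}.
\end{proof}

\section{A priori bounds: proof of Theorem~\ref{lwp}}\label{sec3}

As in \cite{LPRT}, the starting point is the classical theory \cite{BS,K},
which ignores dispersion: a smooth datum has a unique smooth solution on a
maximal interval $[0,T^*)$, and if $T^*<\infty$ then this solution is unbounded
in $H^3$.

Fix $s>5/3$ and an integer $k\ge s+1$, so that $k\ge3$. In this section $K,M,N$
range over $1,2,4,\dots$, and implicit constants depend only on $s$ and $k$.
Let $S_N$ be the projection on the frequencies $\xi\in\Z^2$ with
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}\le N$, and let $S_{1/2}=0$. We use the
seminorms
\[
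b_N(f)=N^s\|f-S_{N/2}f\|_{L^2}+N^{s-k}\|S_Nf\|_{H^k}.
\]
The geometric sums $\sum_{N<2\langle\xi\rangle}N^{2s}$ and
$\sum_{N\ge\langle\xi\rangle}N^{2s-2k}\langle\xi\rangle^{2k}$ are
$O(\langle\xi\rangle^{2s})$, so Plancherel's theorem gives
\begin{equation}\label{square}
\sum_Nb_N(f)^2\lesssim\|f\|_{H^s}^2 .
\end{equation}
Given $\|w_0\|_{H^s}\le R$, let $w_N$ be the smooth solution with datum
$S_Nw_0$. Put $w_{1/2}=0$ and
\[
d_N=w_N-w_{N/2},\qquad b_N=b_N(w_0)\lesssim R .
\]

\begin{lemma}\label{apriori}
There is $T=T(s,R)\in(0,1]$ such that every $w_N$ exists on $[0,T]$,
$\sum_N\|d_N\|_{Z_T}\le1$, and
\begin{equation}\label{dN}
\|d_N\|_{L^\infty_TH^r}\lesssim N^{r-s}b_N\qquad(0\le r\le k).
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$, and let $T^*$ be the shortest lifespan of the $w_N$ with $N\le M$. The
function $g(\tau)=\sum_{N\le M}\|d_N\|_{Z_\tau}$ is continuous on $[0,T^*)$ and
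vanishes at $0$.

Suppose that $\tau\le1$, $\tau<T^*$ and $g(\tau)\le1$, and let $N\le M$. Both
$w_N$ and $w_{N/2}$ have norm at most $1$ in $Z_\tau$. So \eqref{dN} holds on
$[0,\tau]$: for $r=0$ by \eqref{L2}, for $r=k$ by \eqref{Hk} applied to $w_N$
and $w_{N/2}$ separately, and for the other $r$ by interpolation. Since $H^2$
is an algebra, \eqref{diff} then gives
\[
\|\mathcal Ld_N\|_{L^\infty_\tau H^1}
\lesssim\|d_N\|_{L^\infty_\tau H^2}\sum_{K\le N}\|d_K\|_{L^\infty_\tau H^2}
\lesssim R^2N^{2-s}\sum_{K\le N}K^{2-s}\lesssim R^2N^{3-s}.
\]
Applying Lemma~\ref{linear} to $d_N$, $\p_xd_N$ and $\p_yd_N$, we find
\[
\|d_N\|_{Z_\tau}\lesssim
\tau^{2/3}\big(N^{2/3}RN^{1-s}+N^{-4/3}(R+R^2)N^{3-s}\big)
\lesssim\tau^{2/3}(R+R^2)N^{5/3-s}.
\]
As $s>5/3$, we can sum in $N$ to get $g(\tau)\le C_0\tau^{2/3}(R+R^2)$, with
$C_0$ independent of $M$.

Choose $T\in(0,1]$ with $C_0T^{2/3}(R+R^2)\le1/2$. On $[0,T]\cap[0,T^*)$ the
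inequality $g\le1$ implies $g\le1/2$, so by continuity $g\le1/2$ on this
interval. By \eqref{Hk}, the $w_N$ with $N\le M$ are bounded in $H^3$ there,
and hence $T^*>T$. Since $M$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lwp}]
For $K\le N$ and $t\in[0,T]$, \eqref{dN} gives
\[
|(d_K(t),d_N(t))_{H^s}|\le\|d_K(t)\|_{H^{s+1}}\|d_N(t)\|_{H^{s-1}}
\lesssim\frac KN\,(b_K^2+b_N^2).
\]
Expanding the square of $w_{M'}-w_M=\sum_{M<N\le M'}d_N$, we obtain
\begin{equation}\label{tail}
\|w_{M'}-w_M\|_{L^\infty_TH^s}\lesssim\beta_M(w_0),\qquad
\beta_M(f):=\Big(\sum_{N>M}b_N(f)^2\Big)^{1/2}.
\end{equation}
By \eqref{square}, $\beta_M(w_0)\to0$. So $(w_M)$ converges in $C([0,T];H^s)$,
and by Lemma~\ref{apriori} also in $Z_T$. The limit $w$ solves \eqref{zk}, and
uniqueness follows from \eqref{L2}.

For fixed $M$, the map $w_0\mapsto w_M$ on the ball $\|w_0\|_{H^s}\le R$ is
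Lipschitz into $C([0,T];L^2)$ by \eqref{L2}, and bounded into $C([0,T];H^k)$ by
\eqref{Hk}. It is therefore continuous into $C([0,T];H^s)$. Also, $\beta_M$ is
a continuous seminorm on $H^s$, by \eqref{square}. Let $\tilde w$ be the
solution with datum $\tilde w_0$ in the same ball. Applying \eqref{tail} to
both data, with $M'\to\infty$, we get
\[
\limsup_{\tilde w_0\to w_0}\|\tilde w-w\|_{L^\infty_TH^s}\lesssim\beta_M(w_0).
\]
The right side tends to $0$ as $M\to\infty$.
\end{proof}

\section{Lack of local uniform continuity of the flow map}\label{sec4}

Fix $s>0$. Two waves of frequency $m$ whose speeds differ by $1/m$ have phase
difference $t$ at time $t$. The following lemma makes this precise.

\begin{lemma}\label{phase}
Let $e=\cos x\cos ny$, where $n\in\{0,1\}$, and let
\begin{equation}\label{wave}
w_m^\pm(t,x,y)=f_m^\pm(y)+m^{-s}V_m^\pm\big(m(x-c_m^\pm t),y\big).
\end{equation}
Assume that, as the integer $m$ tends to infinity,
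\begin{equation}\label{hyp}
f_m^\pm\to0\ \text{ and }\ V_m^\pm\to e\ \text{ in }H^s(\T^2),
\qquad m(c_m^+-c_m^-)\to1 .
\end{equation}
Then $u_m=w_m^+$ and $v_m=w_m^-$ satisfy \eqref{bounded}, \eqref{close} and
\eqref{far}.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $V\mapsto m^{-s}V(mx,y)$ has norm at most $1$ on
$H^s$. Hence
\[
w_m^\pm(t)=m^{-s}\cos(mx-mc_m^\pm t)\cos ny+o(1)\quad\text{in }H^s,
\]
uniformly in $t$. This gives \eqref{bounded}, and also
\[
\lim_{m\to\infty}\|w_m^+(t)-w_m^-(t)\|_{H^s}=2\,|\sin(t/2)|\,\|e\|_{L^2},
\]
which implies \eqref{close} and \eqref{far}.
\end{proof}

It remains to find, for all large $m$, smooth solutions of the form
\eqref{wave} that satisfy \eqref{hyp}.

\begin{proof}[Proof of Theorem~\ref{main}, first assertion]
We use the small cnoidal waves of the KdV equation. For small $a$, let $q_a$
solve
\[
q''+q+\tfrac a2q^2=0,\qquad q(0)=1,\quad q'(0)=0 .
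\]
Then $q_a(x)$ is smooth in $(a,x)$, and $q_0=\cos$. Since $q_0'(\pi)=0$ and
$q_0''(\pi)\ne0$, the implicit function theorem provides $\ell_a$, tending to
$1$ as $a\to0$, with $q_a'(\pi\ell_a)=0$. By uniqueness for the differential
equation, $q_a$ is even about both $0$ and $\pi\ell_a$, so it has period
$2\pi\ell_a$.

For any real $\kappa$ and $\omega$, the function
\[
w=\omega+a\kappa^2q_a\big(\kappa(x+\kappa^2t-\omega t)\big)
\]
satisfies
$\p_tw+\p_x\Delta w+w\p_xw=a\kappa^5(q_a''+q_a+\frac a2q_a^2)'=0$.
Take $a=m^{-s-2}$, $\kappa=m\ell_a$ and $\omega=\pm1/(2m)$. The two solutions
obtained have the form \eqref{wave}, with
\[
f_m^\pm=\pm\frac1{2m},\qquad V_m^\pm(x,y)=\ell_a^2\,q_a(\ell_ax),\qquad
c_m^\pm=-\kappa^2\pm\frac1{2m}.
\]
The profile is $2\pi$-periodic and tends to $\cos x$ in $C^\infty$. Thus
\eqref{hyp} holds with $n=0$.
\end{proof}

The statement of \cite[Theorem~1.2]{LPRT} is now proved. To obtain mean zero,
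we replace the constant $\omega$ by a multiple of $\cos2y$.

\begin{proof}[Proof of Theorem~\ref{main}, second assertion]
Let $\sigma=\max(s,2)$, and let $E$ be the closed real span in the algebra
$H^\sigma(\T^2)$ of the functions $\cos jx\cos ly$ with $j\ge1$, $l\ge0$. Put
$e=\cos x\cos y$, and let $[V]$ denote the coefficient of $e$ in $V\in E$.
Omitting the index $m$, we define $A=-m^2\p_x^2-\p_y^2-m^2-1$ and
$G^\pm:E\to E$ by
\[
G^\pm(V)=\pm\frac{\cos2y}{m}\,V
+\frac1{2m^s}\Big(V^2-\frac1{2\pi}\int_\T V^2\,dx\Big).
\]
Insert \eqref{wave} in the ZK equation, with $f^\pm=\pm m^{-1}\cos2y$, profile
$V\in E$ and speed $\lambda-m^2-1$. The left side becomes
$m^{1-s}\p_x(G^\pm(V)-\lambda V-AV)$, in the variables of the profile. So it is
enough to solve
\begin{equation}\label{profile}
AV=G^\pm(V)-\lambda V,\qquad V\in E,\quad\lambda\in\R,
\end{equation}
and the resulting wave has mean zero.

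The operator $A$ multiplies $\cos jx\cos ly$ by the integer
$m^2(j^2-1)+l^2-1$, which vanishes only for $j=l=1$. Let $B$ be the operator
that annihilates $e$ and inverts $A$ on the other modes. Its norm on $E$ is at
most $1$ for every $m$, and $ABF=F-[F]e$. On the ball
$\mathcal B=\{V\in E:\|V-e\|_{H^\sigma}\le1\}$ consider the maps
\[
\Phi^\pm(V)=e+B\big(G^\pm(V)-[G^\pm(V)]\,V\big).
\]
Both the supremum norm and the Lipschitz constant of $G^\pm$ on $\mathcal B$
are $O(m^{-1}+m^{-s})$, and so the same is true of $\Phi^\pm-e$. For large $m$,
therefore, $\Phi^\pm$ maps $\mathcal B$ into itself with Lipschitz constant at
most $1/2$, and its fixed point $V^\pm$ tends to $e$ in $H^\sigma$.

Set $\lambda^\pm=[G^\pm(V^\pm)]$. Since $[V^\pm]=1$, we have
$[G^\pm(V^\pm)-\lambda^\pm V^\pm]=0$, and applying $A$ to
$V^\pm=\Phi^\pm(V^\pm)$ gives \eqref{profile}. The profiles are smooth, because
$A$ is elliptic and $G^\pm$ preserves $E\cap H^r$ for every $r\ge\sigma$.

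Finally we compare the speeds $c^\pm=\lambda^\pm-m^2-1$. On $\mathcal B$ we
have $\Phi^+-\Phi^-=O(m^{-1})$, so
\[
\|V^+-V^-\|_{H^\sigma}\le\tfrac12\|V^+-V^-\|_{H^\sigma}+O(m^{-1}).
\]
Thus $V^+-V^-=O(m^{-1})$, and the quadratic terms of $G^\pm$ contribute
$O(m^{-1-s})$ to $\lambda^+-\lambda^-$. It follows that
\begin{equation}\label{speed}
m(c^+-c^-)=\big[(V^++V^-)\cos2y\big]+O(m^{-s})
\longrightarrow[\,2e\cos2y\,]=1,
\end{equation}
since $2\cos y\cos2y=\cos y+\cos3y$. So \eqref{hyp} holds with $n=1$.
\end{proof}

\begin{remark}~
\begin{enumerate}[label=(\alph*)]
\item The waves above are smooth, so they lie in the uniqueness class of
Theorem~\ref{lwp} and are trajectories of its flow. They are also trajectories
of the flows of \cite{S,KS}. Both constructions allow the amplitude $m^{-s}$ to
be replaced by $\rho m^{-s}$ with any fixed $\rho>0$. Uniform continuity
therefore fails on every ball of $H^s$ centred at the origin.
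\item The identity $[\,2e\cos2y\,]=1$ in \eqref{speed} is the resonance found
in \cite{LPRT}. The frequencies $(m,\pm3)$, for which a corrector is introduced
there, are absorbed here by $B$ together with all the other non-resonant modes.
\item In the second construction the two solutions have the same mean, but
their averages in $x$ are the different functions $\pm m^{-1}\cos2y$. As in
\cite{LPRT}, nothing is asserted about the flow on data with a prescribed
average in $x$.
\end{enumerate}
\end{remark}

\end{document}
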